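# Stochastic Sweeping Processes on Prox-Regular Sets without the Interior Cone Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrido, Kazi-Tani and Vilches proved that the stochastically perturbed sweeping process is well posed when the moving set is Hausdorff-continuous, is uniformly prox-regular and satisfies a uniform interior cone condition. We study how far the last condition can be removed. We prove strong existence and pathwise uniqueness with no cone condition in any region where the noise is isotropic and the set does not shrink relative to a Lipschitz flow. For a fixed set and isotropic noise, a solution exists exactly from the points whose normal cone contains no line. We also determine the admissible noises. A Lipschitz, nowhere vanishing coefficient $\sigma(x)$ gives a solution in every compact prox-regular set, from every such point, if and only if the eigenvalue ratio of $\sigma\sigma^\top$ is at most $2$ in dimension two, and equal to $1$ in higher dimensions.

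## 1. Introduction

Moreau's sweeping process [Mo] describes a point that is kept inside a moving set by a normal reaction. With a drift and a Brownian forcing it becomes

$$dX_t\in-N(C(t);X_t)\,dt+\sigma(t,X_t)\,dB_t+f(t,X_t)\,dt, \tag{1.1}$$

a stochastic differential equation in $\mathbb R^d$ with normal reflection. The reaction is required to have finite variation.

For fixed nonconvex domains, Lions and Sznitman [LS] and Saisho [Sa] solved (1.1) under two kinds of assumptions. Prox-regularity gives uniqueness, and a cone condition bounds the variation of the reaction. Bernicot and Venel [BV] treated absolutely continuous moving sets. Building on the deterministic results of Colombo and Monteiro Marques [CM], Garrido, Kazi-Tani and Vilches [GKV, Theorem 6.7] obtained strong well-posedness for sets that are only Hausdorff-continuous. Recupero and Stra [RS] weakened the time regularity in the deterministic problem. All these results keep a cone condition, and so they exclude cusps, such as the example in [GKV, Remark 3.2].

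Cusps have been studied by other methods. DeBlassie and Toby [DT] decided when reflecting Brownian motion in a planar power cusp is a semimartingale. Costantini and Kurtz [CK] treated diffusions in a planar cusp, under a condition on the oblique directions that excludes normal reflection. For symmetric processes in fixed domains, Dirichlet forms give semimartingale decompositions under perimeter conditions [CFW] and in domains with Hölder cusps [FT]. These are the closest antecedents of Corollary 6.6 below. To our knowledge, they cover neither moving sets nor normal reflection of anisotropic noise, which is not a symmetric problem.

**Contributions.** Call $x\in C(t)$ *singular* if $N(C(t);x)$ contains a line, and *regular* otherwise.

(i) **Well-posedness without the cone condition.** Theorem 6.2 gives a unique strong solution from every regular initial condition. The cone condition may fail on an arbitrary region, provided that near this region the noise is isotropic and the set does not shrink relative to a Lipschitz flow. When the region is empty, this is [GKV, Theorem 6.7].

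(ii) **The exact set of starting points.** For isotropic noise and any fixed prox-regular set, bounded or not, a solution exists if and only if the starting point is regular (Corollary 6.6).

(iii) **The exact condition on the noise.** The cone condition cannot simply be deleted from [GKV, Theorem 6.7], even for constant coefficients and interior starting points. For fixed compact sets, Theorem 7.1 shows that it can be deleted precisely when
$$\lambda_{\max}(\sigma\sigma^\top)\le 2\lambda_{\min}(\sigma\sigma^\top)\quad(d=2),\qquad \lambda_{\max}(\sigma\sigma^\top)=\lambda_{\min}(\sigma\sigma^\top)\quad(d\ge3).$$

Section 2 fixes notation and Section 3 states the hypotheses. Section 4 studies singular points, and Section 5 contains two deterministic estimates. Section 6 proves (i) and (ii), and Section 7 proves (iii). One planar construction is deferred to the appendix.

## 2. Preliminaries

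We write $\mathbb B_s[x]$ for a closed ball, $d(x;S)$ for the distance to $S$, $d_H$ for the Hausdorff distance and $N(S;x)$ for the proximal normal cone. The notations $u\lesssim v$ and $u=O(v)$ mean $|u|\le cv$ for a constant $c$. A nonempty closed set $S$ is *$\rho$-uniformly prox-regular* if

$$\langle v,y-x\rangle\le\frac{|v|}{2\rho}|y-x|^2\qquad\text{for all }x,y\in S,\ v\in N(S;x). \tag{2.1}$$

We may and do assume $\rho\le1$. We use the following standard facts [CT].

- The cone $N(S;x)$ is closed and convex, and it is nonzero at boundary points.
- On $\{d(\cdot;S)<\rho/2\}$ the projection is single-valued and $2$-Lipschitz, and $\nabla d(x;S)^2=2(x-\operatorname{proj}_Sx)$.
- If $v\in N(S;x)$ is a unit vector and $0\le s<\rho$, then $\operatorname{proj}_S(x+sv)=x$.

Throughout, $f$ and $\sigma$ are Carathéodory maps satisfying

$$\begin{aligned}&|f(t,x)|\le\beta_f(t),&&\langle x-y,f(t,x)-f(t,y)\rangle\le L_f(t)|x-y|^2,\\ &|\sigma(t,x)|\le\beta_\sigma(t),&&|\sigma(t,x)-\sigma(t,y)|\le L_\sigma(t)|x-y|,\end{aligned} \tag{2.2}$$

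with nonnegative $\beta_f,L_f\in L^1(0,T)$ and $\beta_\sigma,L_\sigma\in L^2(0,T)$. These assumptions are implied by those of [GKV, Theorem 6.7].

A *solution* of (1.1) with initial condition $\xi$ is a continuous adapted pair $(X,K)$ on $[0,T]$, with $K$ of finite variation, such that

$$X_t=\xi+Y_t+K_t\in C(t),\qquad -\frac{dK}{|dK|}(t)\in N(C(t);X_t)\quad|dK|\text{-a.e.}$$

Here $Y_t=\int_0^tf(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dB_s$. A solution is *strong* if it is adapted to the augmented filtration of $(\xi,B)$, and *weak* if the filtered probability space may be chosen freely.

We rely on two further results.

**Theorem 2.1** (Krylov [Kr1], [Kr2, Chapter 2]). *Let $\mathcal L=\frac12a\Delta+\langle\beta,\nabla\rangle$, where $a>0$, $1/a$ and $\beta$ are bounded and Borel, and $a$ is Lipschitz in $x$ uniformly in $t$. Let $\kappa'\ge0$ be bounded and Borel, and let $\kappa\in L^p$ with $d+2<p<\infty$. Then*
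$$\partial_tg+\mathcal Lg-\kappa'g=-\kappa,\qquad g(T,\cdot)=0,$$
*has a unique solution in $W^{1,2}_p((0,T)\times\mathbb R^d)$. Moreover, an Itô process with bounded coefficients and uniformly nondegenerate diffusion satisfies Itô's formula for such functions, and spends no time in any Lebesgue-null subset of space-time.*

In particular, the Feynman–Kac formula gives $0\le g\le1$ when $0\le\kappa\le\kappa'$.

**Theorem 2.2** (Rataj and Zajíček [RZ, Section 6]). *Let $S\subset\mathbb R^2$ be uniformly prox-regular. After a rigid motion taking a given boundary point to $0$, the set $S$ coincides near $0$ either with the hypograph of a Lipschitz function or with*
$$\{(x,y):x\in I,\ g_-(x)\le y\le g_+(x)\}.$$
*Here $I$ is $\{0\}$, $[0,\infty)$ or $\mathbb R$, and the functions $g_-\le g_+$ vanish at $0$ together with their derivatives. For some $L>0$, both $g_+-Lx^2/2$ and $-g_--Lx^2/2$ are concave.*

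## 3. Main Geometric Hypotheses

We keep the numbering of [GKV].

**(H1)** Every $C(t)$, $t\in[0,T]$, is $\rho$-uniformly prox-regular.

**(H2)** $\mathscr P_C(h):=\sup_{|t-s|\le h}d_H(C(t),C(s))$ tends to $0$ as $h\downarrow0$.

**(H4)** There are $r_0,L_0>0$ such that, for all $t$ and $x\in\operatorname{bd}C(t)$, some $z$ satisfies
$$\operatorname{co}(\{x\}\cup\mathbb B_{2r_0}(z))\subset C(t),\qquad|z-x|\le L_0r_0. \tag{3.1}$$

Our replacement for (H4) is the following.

**(H6)** There are a set $A\subset[0,T]\times\mathbb R^d$, constants $r\in(0,1]$ and $\Lambda\ge1$, and Borel maps $a:[0,T]\times\mathbb R^d\to[1/\Lambda,\Lambda]$ and $b:[0,T]\times\mathbb R^d\to\mathbb B_\Lambda[0]$, both $\Lambda$-Lipschitz in $x$, with the properties below. We write $A_k=\{d(\cdot;A)<kr\}$.

- (a) Property (3.1) holds, with fixed constants, whenever $x\in\operatorname{bd}C(t)$ and $(t,x)\notin A$.
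- (b) On $A_5$ we have $\sigma\sigma^\top=aI$ and $|f|\le\Lambda$.
- (c) A trajectory of $\dot x=b(t,x)$ that starts in $\operatorname{gph}C\cap A_5$ stays in $\operatorname{gph}C$ as long as it stays in $A_5$.

We denote the flow of $b$ by $\Phi_{s,t}$.

**Remark 3.1.** For $A=\emptyset$, (H6) is (H4). For $A=[0,T]\times\mathbb R^d$, no cone condition remains. Condition (c) then holds for every fixed or increasing set, with $b=0$, and for every set transported by $\Phi$. In general, away from $A$ the noise may be arbitrary and the motion merely continuous.

**Remark 3.2.** Condition (c) cannot be replaced by Lipschitz continuity of $C$. Take $d=1$, $\sigma=1$, $f=0$ and $C(t)=[0,(T/2-t)^+]$. Then $K+B$ would be constant on $[T/2,T]$, so there is no solution.

## 4. Regular and Singular Points

In Sections 4–6 we assume (H1) and (H2). Passing to the limit in (2.1) gives

$$(t_k,x_k,v_k)\to(t,x,v),\quad v_k\in N(C(t_k);x_k)\quad\Longrightarrow\quad v\in N(C(t);x). \tag{4.1}$$

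Let $\Sigma\subset\operatorname{gph}C$ be the set of singular points. For $\delta\in(0,1]$, let $O_\delta$ be the set of $(t,x)\in[0,T]\times\mathbb R^d$ for which some unit vector $\ell$ satisfies
$$\langle\ell,v\rangle\le-\delta\quad\text{for all unit }v\in N(C(s);p)\text{ with }(s,p)\in\operatorname{gph}C,\ |(s,p)-(t,x)|\le\delta.$$
Every point within distance $\delta/2$ of $O_\delta$ belongs to $O_{\delta/2}$.

The interior ball condition in part (b) below is of the type used in [CM, KMR].

**Lemma 4.1.**

*(a) The open set $\bigcup_\delta O_\delta$ is the complement of $\Sigma$. Each of its compact subsets lies in a single $O_\delta$.*

*(b) For each $R\in(0,\rho/16]$ there is $\delta>0$ such that $(t,x)\in O_\delta$ whenever some $z$ satisfies $\mathbb B_R[z]\subset C(t)$ and $|z-x|^2\le\rho R/16$. If $x\in\operatorname{int}C(t)$, all normal cones near $(t,x)$ are trivial.*

*(c) Under (H6)(a), $\operatorname{gph}C\setminus A_1$ lies in a single $O_\delta$. In particular, (H4) implies $\Sigma=\emptyset$.*

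*Proof.* (a) A singular point carries two opposite unit normals, so it lies in no $O_\delta$. At a regular point, some linear form is negative on the unit vectors of the pointed closed convex cone $N(C(t);x)$. By (4.1), it is uniformly negative on nearby unit normals. Points outside the closed set $\operatorname{gph}C$ qualify trivially. The last claim follows by compactness.

(b) Let $v\in N(C(s);p)$ be a unit vector, with $|p-x|+d_H(C(s),C(t))\le R/4$. Apply (2.1) to a point of $C(s)$ nearest to $z+Rv\in C(t)$. This gives
$$\langle v,z-x\rangle+R\le\frac R4+\frac{(|z-x|+5R/4)^2}{2\rho}\le\frac R2.$$
If $z=x$, no such $v$ exists. Otherwise take $\ell=(z-x)/|z-x|$.

(c) Under (3.1), $C(t)$ contains $\mathbb B_{\lambda r_0}[x+\lambda(z-x)]$ for $\lambda\in(0,1]$. Part (b), with a fixed small $\lambda$, puts all boundary points outside $A$ in one set $O_{\delta_0}$. Any point of $\operatorname{gph}C\setminus A_1$ is either within $\min\{r,\delta_0\}/2$ of such a boundary point, or the centre of a ball of that radius contained in $C(t)$. ∎

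**Lemma 4.2.** *For $\varepsilon\le1$, the $\varepsilon$-neighbourhood of $\operatorname{bd}C(t)$ meets each unit ball in a set of volume at most $c(d,\rho)\varepsilon$.*

*Proof.* Take a maximal $\varepsilon$-separated family $x_1,\dots,x_m$ of boundary points in the concentric ball of radius $2$, with unit normals $v_i$. The segment $x_i+[0,\rho/3]v_i$ projects onto $x_i$. Since the projection is $2$-Lipschitz, these segments are $\varepsilon/2$ apart.

Their open $\varepsilon/4$-neighbourhoods are therefore disjoint. They lie in a ball of radius $4$, and each has volume $\gtrsim\varepsilon^{d-1}$. Hence $m\lesssim\varepsilon^{1-d}$. The balls $\mathbb B_{2\varepsilon}[x_i]$ cover the set in question. ∎

The next lemma says that $\Sigma$ has zero capacity, in a form compatible with the motion.

**Lemma 4.3.** *Under (H6) there are Borel functions $\eta_i:[0,T]\times\mathbb R^d\to[0,1]$, each Lipschitz in $x$ uniformly in $t$, such that:*

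*(a) each $\eta_i$ vanishes outside some $O_\delta$;*

*(b) each $\eta_i$ is nondecreasing along the trajectories of $b$ while they stay in $A_4$;*

*(c) $\eta_i(t,x)\to1$ for $x\in\operatorname{int}C(t)$, and $\iint_{\operatorname{gph}C}|\nabla\eta_i|^2e^{-|x|}\,dx\,dt\to0$.*

*Proof.* For small $\varepsilon$, put $c^2=\rho e^{-3\Lambda T}/16$ and
$$C^\varepsilon(t)=\{z:\mathbb B_{\varepsilon e^{-\Lambda t}}[z]\subset C(t)\},\qquad \eta^\varepsilon(t,x)=\Big(1-\frac{e^{-\Lambda t}d(x;C^\varepsilon(t))}{c\sqrt\varepsilon}\Big)^+.$$
Property (a) for $\eta^\varepsilon$ follows from Lemma 4.1(b) with $R=\varepsilon e^{-\Lambda T}$.

Let $(s,x)\in A_4$ with $\eta^\varepsilon(s,x)>0$, and let $z\in C^\varepsilon(s)$ be nearest to $x$. For small $t-s$, the trajectories starting in $\mathbb B_\varepsilon[z]$ stay in $A_5$. Both $\Phi_{s,t}$ and its inverse are $e^{\Lambda(t-s)}$-Lipschitz. Thus (H6)(c) gives $\Phi_{s,t}z\in C^\varepsilon(t)$, and (b) follows.

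We have $|\nabla\eta^\varepsilon|^2\lesssim1/\varepsilon$. Inside $C(t)$, this gradient vanishes a.e. at distance more than $\varepsilon$ from the boundary. By Lemma 4.2, $(\nabla\eta^\varepsilon)$ is bounded in $L^2(\operatorname{gph}C,e^{-|x|}dx\,dt)$. It tends to $0$ a.e., hence weakly. By Mazur's lemma, suitable finite convex combinations $\eta_i$ of $\{\eta^\varepsilon:\varepsilon\le1/i\}$ have gradients tending strongly to $0$. They inherit the other properties. ∎

## 5. Deterministic Estimates

Let $y$ be continuous. We call $z=y+k$ an *$\varepsilon$-solution* if $k$ is continuous with finite variation, $d(z(t);C(t))\le\varepsilon$, and
$$v:=-dk/|dk|\in N(C(t);\pi(t))\quad|dk|\text{-a.e.},\qquad \pi(t)=\operatorname{proj}_{C(t)}z(t).$$
The first lemma is a local form of the classical estimate of [LS, Sa].

**Lemma 5.1.** *Let $R=\delta\rho/64$ and $\omega=\delta R/128$. Let $z=y+k$ be an $\omega$-solution on $[s,s']$ with $(s,z(s))\in O_\delta$. Suppose that $s'-s\le\delta/4$, that $\mathscr P_C(s'-s)\le\omega$, and that $y$ oscillates by at most $\omega$. Then $|z-z(s)|<R$ on $[s,s']$ and $\operatorname{var}(k;[s,s'])\le1$.*

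*Proof.* Put $q=k-k(s)$, and work up to the first time at which $|z-z(s)|=R$. The vector $\ell$ gives
$$\delta\operatorname{var}(k;[s,t])\le\langle\ell,q(t)\rangle\le2R.$$
Choose $p(t)\in C(t)$ within $2\omega$ of $z(s)$. Then $|q-(\pi-p)|\le4\omega$ and $|\pi-p|\le2R$. By (2.1),
$$\tfrac12|q(t)|^2=-\int_s^t\langle q,v\rangle|dk|\le\Big(4\omega+\frac{2R^2}\rho\Big)\frac{2R}\delta=\frac{R^2}8.$$
Hence $|z-z(s)|\le R/2+\omega<R$, and the level $R$ is never reached. ∎

**Lemma 5.2.** *Let $z=y+k$ with $z(0)\in C(0)$, and let $8\omega\le\rho/8$. Suppose that, whenever $d(z(t);C(t))\le8\omega$, we have $\dot k=-\lambda(t)(z-\pi)$ with $\lambda\ge\lambda_0$. Let $h>0$ be such that $\mathscr P_C(h)$ plus the oscillation of $y$ on any interval of length $h$ is at most $\omega$. If $\lambda_0h\ge2$, then $z$ is a $7\omega$-solution.*

*Proof.* Suppose $d(z(s);C(s))\le6\omega$. On $[s,s+h]$ put
$$\bar z=y(s)+k,\qquad \bar\pi=\operatorname{proj}_{C(s)}\bar z,\qquad D=|\bar z-\bar\pi|,\qquad e=|z-\pi|.$$
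Then $|D-e|\le\omega$. Let $p\in C(t)$ be nearest to $\bar\pi$. Then $\bar z-\bar\pi$ is within $\omega$ of $(z-\pi)+(\pi-p)$, and $|\pi-p|\le2(e+\omega)$.

When $5\omega\le D\le7\omega$, we have $4\omega\le e\le8\omega$, and (2.1) gives
$$\langle\bar z-\bar\pi,z-\pi\rangle\ge e\Big(e-\omega-\frac{2(e+\omega)^2}\rho\Big)\ge\frac{e^2}4.$$
In this range, therefore, $\dot D\le-\lambda_0\omega/2$. So $D\le6\omega$ throughout and $D(s+h)\le5\omega$. It follows that $e\le7\omega$ throughout and $e(s+h)\le6\omega$. Now iterate. ∎

## 6. Stochastic Perturbation without the Cone Condition

We use penalization, with a potential adapted to (H6). When (H6) is not assumed, take $a=\Lambda=r=1$.

Let $r_1=e^{-\Lambda T}\min\{r,\rho\}/8$. Fix a smooth nondecreasing $\Theta$ with $\Theta(u)=u^2$ on $[0,r_1]$ and $\Theta$ constant on $[2r_1,\infty)$. Put
$$V_n(t,x)=n\,\Theta\big(e^{-\Lambda t}d(x;C(t))\big).$$
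The field $a\nabla V_n$ is bounded and Lipschitz in $x$. By the existence theorem for monotone coefficients [PR, Theorem 3.1.1], there is a unique strong solution of

$$dX^n=f(t,X^n)\,dt+\sigma(t,X^n)\,dB-(a\nabla V_n)(t,X^n)\,dt,\qquad X^n_0=\xi. \tag{6.1}$$

Write $X^n=\xi+Y^n+K^n$, where $K^n$ is the integral of the last term. Define the relatively open sets
$$G_j=\{(t,x):|x|<j,\ d((t,x);\Sigma)>1/j\}.$$
Exit times always refer to the space-time path, and $\inf\emptyset=\infty$.

**Proposition 6.1.** *Let $\xi\in C(0)$ be a.s. regular and independent of $B$. There is a pair $(X,K)$, adapted to $(\xi,B)$, that solves (1.1) on $[0,\tau_j\wedge T]$ for every $j$, where $\tau_j$ is its exit time from $G_j$. On these intervals, every solution with the same $\xi$ and $B$ equals $X$, and $X^n\to X$ uniformly in probability.*

*Let $\mathcal E=\{\tau_j\le T\text{ for all }j\}$ and $\zeta=\lim_j\tau_j$. Almost surely on $\mathcal E$, for every $\delta$,*
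$$(t,X_t)\notin O_\delta\quad\text{for all }t<\zeta\text{ close enough to }\zeta. \tag{6.2}$$

We call $X$ the *maximal solution*. If $\mathbb P(\mathcal E)=0$, it is a strong solution on $[0,T]$ that avoids $\Sigma$.

*Proof.* **Step 1: bounds.** By (2.2) and a time change of the martingale part, the moduli of continuity of $Y^n$ are tight. Within distance $r_1$ of $C(t)$, the penalty has the form required in Lemma 5.2, with $\lambda_0\gtrsim n$. Hence $\sup_td(X^n_t;C(t))\to0$ in probability.

Let $\tau_j^n$ be the exit time of $X^n$ from $G_j$. By Lemma 4.1(a), $G_j$ lies in a single $O_\delta$. Applying Lemma 5.1 on a fine time grid shows that the variables $\operatorname{var}(K^n;[0,\tau^n_j\wedge T])$ are tight.

**Step 2: comparison.** We use the exponential weight of [GKV, Theorem 6.5]. Let $X'$ and $X''$ each be a penalized or an exact solution starting from $\xi$. Stop them when either reaches distance $\varepsilon\le\rho/4$ from $C(t)$. Put $Z=X'-X''$ and $U_t=\operatorname{var}(K';[0,t])+\operatorname{var}(K'';[0,t])$. By (2.1),
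$$\langle Z,dK'-dK''\rangle\le(2\varepsilon+|Z|^2/\rho)\,dU.$$
Let $E_t=\exp\big(-2U_t/\rho-\int_0^t(2L_f+L_\sigma^2)\big)$. Itô's formula bounds $E_t|Z_t|^2$ by $2\rho\varepsilon$ plus a local martingale starting at $0$. The maximal inequality then gives
$$\mathbb P\big(\sup_tE_t|Z_t|^2\ge\alpha\big)\le2\rho\varepsilon/\alpha. \tag{6.3}$$
For exact solutions this proves uniqueness. Together with Step 1, it shows that $X^n-X^{n'}\to0$ in probability, uniformly up to $\tau_j^n\wedge\tau_j^{n'}\wedge T$.

**Step 3: the limit.** Choose a subsequence along which, almost surely, the distances to $C$ tend to $0$ and the successive differences of Step 2 are summable for every $j$. Each $G_j$ is at positive distance from the complement of $G_{j+1}$. Hence, if we fix a sufficiently late term, all later terms stay in $G_{j+2}$ until that term leaves $G_{j+1}$. They converge uniformly up to that time, and by then the limit has left $G_j$. This defines $X$ on every interval $[0,\tau_j\wedge T]$.

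On such an interval, $Y^n\to Y$ uniformly by dominated convergence, after passing to a further subsequence. So $K^n\to K:=X-\xi-Y$. By Step 1 and Fatou's lemma, the variations of $K^n$ are a.s. bounded along a random subsequence.

Push $|dK^n|$ forward by $t\mapsto(t,-dK^n/|dK^n|)$, and let $\nu$ be a weak limit point of these measures. By (4.1), $\nu$ is carried by $\{(t,v):v\in N(C(t);X_t)\}$. Moreover $dK=-\int v\,\nu(dt,dv)$. Disintegration and convexity of the cones give the normal inclusion. Convergence of the full sequence follows from (6.3) applied to $X^n$ and $X$.

**Step 4: the lifetime.** By (2.2), $Y$ has a limit at $\zeta$ on $\mathcal E$. If $(s,X_s)\in O_\delta$ for some $s$ close enough to $\zeta$, Lemma 5.1 confines the path on $[s,\zeta)$ to a bounded subset of $O_{\delta/2}$. This set lies in some $G_j$, a contradiction. ∎

The construction applies from any regular $(s,x)\in\operatorname{gph}C$, and we denote the resulting law by $\mathbb P_{s,x}$. As a limit of solutions of (6.1), it is measurable in $(s,x)$. Pathwise uniqueness gives the Markov property in the usual way.

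**Theorem 6.2.** *Assume (H1), (H2), (H6) and (2.2). Let $\xi\in C(0)$ be independent of $B$, and suppose that a.s. $N(C(0);\xi)$ contains no line. Then (1.1) has a pathwise unique strong solution on $[0,T]$. Almost surely it never visits a singular point.*

The proof needs two lemmas, both under (H6). For regular $(s,x)$, put
$$\mathsf h(s,x)=\mathbb P_{s,x}\big(\mathcal E,\ (t,X_t)\in A_1\text{ for all }t\in[s,\zeta)\big).$$
The first lemma is a time-dependent version of the classical fact that sets of zero capacity are not hit.

**Lemma 6.3.** *We have $\mathsf h=0$ Lebesgue-a.e. on $\operatorname{gph}C$.*

*Proof.* **Step 1: weights.** Put $m=e^{-2V_n}$. Then $m=1$ on $\operatorname{gph}C$, and $m\to0$ elsewhere as $n\to\infty$.

The function $m$ is nondecreasing along trajectories of $b$ in $A_4$. Indeed, let $(s,x)\in A_4$. If $d(x;C(s))>r/2$, then $V_n(s,x)$ is already maximal. Otherwise, apply (H6)(c) to a point of $C(s)$ nearest to $x$. For small $t-s$ this gives
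$$d(\Phi_{s,t}x;C(t))\le e^{\Lambda(t-s)}d(x;C(s)).$$

Let $\eta=\eta_i$ be given by Lemma 4.3, and let $\psi=\min\{1,(R-|x|)^+\}$. Let $\vartheta$ be a Lipschitz function of $(t,x)$, with values in $[0,1]$, equal to $1$ on $A_3$ and supported in $A_4$. Put
$$\chi=\vartheta\psi e^{-|x|/2},\qquad\varphi=\chi\eta.$$
Choose $j$ with $\operatorname{supp}(\eta\psi)\subset G_j$.

**Step 2: an auxiliary equation.** Let $\tilde f=f\mathbf 1_{A_5}$ and
$$\mathcal Lg=\tfrac12a\Delta g+\langle\tilde f-a\nabla V_n,\nabla g\rangle=\frac1{2m}\operatorname{div}(am\nabla g)+\langle\tilde f-\tfrac12\nabla a,\nabla g\rangle.$$
On $A_5$ this is the generator of (6.1). For $M>0$ put
$$\kappa=M\mathbf 1_{G_{j+2}\setminus G_j},\qquad\kappa'=\kappa+M\mathbf 1_{A_2^c}.$$
Let $g$ be given by Theorem 2.1, so that $0\le g\le1$. Start $X^n$ at $(s,x)\in A_5$. For any stopping time $\theta\le T$ up to which the path stays in $A_5$,
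$$g(s,x)=\mathbb E\Big[\int_s^\theta\kappa\,e^{-\int_s^t\kappa'}dt+e^{-\int_s^\theta\kappa'}g(\theta,X^n_\theta)\Big].$$

Let $J=G_j\cap(A_4\setminus A_3)$. Near a point of $J$ we have $\kappa=0$ and $\kappa'=M$. Taking for $\theta$ the exit time from a small neighbourhood, we get
$$g\to0\quad\text{on }J\text{ as }M\to\infty. \tag{6.4}$$

Now let $(s,x)\in\operatorname{gph}C\cap G_j\cap A_1$, and let $\theta$ be the minimum of $T$ and the exit time from $A_2\cap G_{j+2}$. Then $\liminf_Mg(s,x)$ is at least the probability that $X^n$ enters the open set $G_{j+2}\setminus\operatorname{cl}G_j$ before $\theta$. On the event defining $\mathsf h$, the maximal solution is in this open set at time $\tau_{j+1}<T$, and has not left $A_1$. By the convergence in Proposition 6.1,
$$\liminf_{n\to\infty}\liminf_{M\to\infty}g(s,x)\ge\mathsf h(s,x). \tag{6.5}$$

**Step 3: the energy estimate.** Below, the implicit constants do not depend on $n,M,R$ or $i$. Let $\mathsf D=\partial_t+\langle b,\nabla\rangle$. Multiply the equation by $2g\varphi^2m$ and integrate over $(s,T)\times\mathbb R^d$. Since $\kappa\varphi=0$ and $\kappa'\ge0$,
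$$-\iint\varphi^2m\,\mathsf D(g^2)\le\iint m\Big(-a\varphi^2|\nabla g|^2-2ag\varphi\langle\nabla\varphi,\nabla g\rangle+2g\varphi^2\langle\tilde f-b-\tfrac12\nabla a,\nabla g\rangle\Big).$$
By Young's inequality, the right side is at most a constant times $\iint mg^2(\varphi^2+|\nabla\varphi|^2)$.

On the left, use the flow of $b$ as coordinates and integrate by parts in time. The logarithm of the Jacobian is $d\Lambda$-Lipschitz in time, and $g(T,\cdot)=0$. The factor $\eta^2m$ is nondecreasing wherever $\chi\ne0$, so its contribution has a favourable sign. With $I(s)=\int(g^2\varphi^2m)(s,x)\,dx$, the left side is therefore at least
$$I(s)-d\Lambda\int_s^TI-\iint g^2\eta^2m\,|\mathsf D(\chi^2)|.$$
Expanding the derivatives of $\chi$ and applying Grönwall's lemma, we obtain, for every $s$,
$$I(s)\lesssim\int_0^T\!\!\int m\,e^{-|x|}\big(|\nabla\eta|^2+\mathbf 1_{\{|x|\ge R-1\}}+g^2\mathbf 1_J\big)\,dx\,dt.$$

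Let $M\to\infty$ and then $n\to\infty$. By (6.4), (6.5), Fatou's lemma and dominated convergence,
$$\int_{C(s)}(\mathsf h^2\eta^2\psi^2)(s,x)\,e^{-|x|}dx\lesssim\iint_{\operatorname{gph}C}e^{-|x|}\big(|\nabla\eta|^2+\mathbf 1_{\{|x|\ge R-1\}}\big).$$
Here we used that $\mathsf h$ vanishes outside $A_1$. Finally let $R\to\infty$ and $i\to\infty$. Since $\operatorname{bd}C(s)$ is null by Lemma 4.2, the claim follows. ∎

**Lemma 6.4.** *Let $\mathcal N\subset A_1$ be a Lebesgue-null Borel set. Almost surely, the maximal solution spends no time in $\mathcal N$.*

*Proof.* Let $M=\int\sigma\,dB$. Consider the interval from a rational time to the next exit from $A_2\cap G_j$. By (H6)(b), the increments of $M$ on it are those of a $d$-dimensional Brownian motion $W$ run with a bi-Lipschitz clock.

For fixed $\theta$, scaling and Blumenthal's law show that $(W_{\theta-u}-W_\theta)/\sqrt u$ a.s. visits every nonempty open set for arbitrarily small $u$. By Fubini's theorem, the following hold a.s. for a.e. $t<\zeta$ with $(t,X_t)\in A_1$:

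- $K$ and $\int f\,ds$ are differentiable at $t$;
- $|M_{t-u}-M_t|=O(u^{1/3})$;
- $\limsup_{u\downarrow0}\langle v,M_{t-u}-M_t\rangle/\sqrt u>0$ for all unit vectors $v$ simultaneously.

Suppose that $X_t\in\operatorname{bd}C(t)$ at such a time, and let $v$ be a unit normal. By (H6)(c), $X_{t-u}$ is within $\Lambda u$ of $C(t)$. Then (2.1) and the first two properties give $\langle v,M_{t-u}-M_t\rangle\le O(u^{2/3})$. This contradicts the third. So $X_t\in\operatorname{int}C(t)$ at almost all of these times.

By Lemma 4.1(b), $K$ is constant near each interior time. These times are therefore covered by countably many intervals that start at a rational time and end when $K$ moves or the path leaves $A_2\cap G_j$. On each of them, Theorem 2.1 shows that $X$ spends no time in $\mathcal N$. ∎

*Proof of Theorem 6.2.* By Proposition 6.1, it suffices to show that $\mathbb P(\mathcal E)=0$. Let $\mathcal E_t$ be the part of $\mathcal E$ on which $t<\zeta$ and the path stays in $A_1$ on $[t,\zeta)$. By (6.2) and Lemma 4.1(c), almost every outcome in $\mathcal E$ belongs to $\mathcal E_t$ for all $t<\zeta$ close to $\zeta$.

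The Markov property gives $\mathbb P(\mathcal E_t\cap\{\mathsf h(t,X_t)=0\})=0$ for each $t$. By Fubini's theorem, a.s. on $\mathcal E$ the path spends positive time in $\{\mathsf h>0\}$. This subset of $A_1$ is null by Lemma 6.3. Lemma 6.4 now gives $\mathbb P(\mathcal E)=0$. ∎

We turn to the converse for fixed sets. The obstruction, that a thin neck costs infinite local time, is known in model cusps [DT].

**Proposition 6.5.** *Let $C$ be fixed, and let $f$ and $\sigma$ be bounded. Suppose that $\pm v\in N(C;p)$ for a unit vector $v$, and that $|\sigma(t,x)^\top v|^2\ge\lambda>0$ for all $t$ and all $x$ near $p$. Then every weak solution a.s. avoids $p$ on $[0,T)$.*

*Proof.* Take $p=0$, and let $\tau$ be its hitting time. Suppose that $\mathbb P(\tau<T)>0$, and condition on this event. Fix a small $\delta\le\rho/2$. Let $\theta>\tau$ be the first time after $\tau$ at which $|X_t|\ge\delta$, or $\operatorname{var}(K;[\tau,t])\ge\delta$, or $t=T$. For $h\le1$ put
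$$\theta_h=\theta\wedge(\tau+h),\qquad X^*=\sup_{[\tau,\theta_h]}|X|.$$

By (2.1), $2\langle X,dK\rangle\le|X|^2|dK|/\rho$. This term contributes at most $(X^*)^2/2$ to $|X|^2$. Itô's formula and the Burkholder–Davis–Gundy inequality thus give $\mathbb E(X^*)^2\lesssim h$, uniformly in $\delta$.

The process $Z=\langle v,X\rangle$ satisfies $|Z|\le|X|^2/(2\rho)$. Itô's formula for $Z^2$ therefore gives
$$\lambda\,\mathbb E(\theta_h-\tau)\lesssim(\delta^2+\delta+h)\,\mathbb E(X^*)^2\lesssim(\delta+h)h.$$
Divide by $h$ and let $h\downarrow0$. We get $\lambda\lesssim\delta$, which is false for small $\delta$. ∎

**Corollary 6.6.** *Let $C\subset\mathbb R^d$ be any uniformly prox-regular set. Let $f$ be bounded, and let $\sigma\sigma^\top=aI$ with $a$ as in (H6). Then (1.1) has a weak solution from $x_0\in C$ if and only if $N(C;x_0)$ contains no line. In that case the solution is strong and pathwise unique.*

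*Proof.* Apply Theorem 6.2 with $A=[0,T]\times\mathbb R^d$ and $b=0$, together with Proposition 6.5. ∎

## 7. The Exact Condition on the Noise

**Theorem 7.1.** *Let $d\ge2$. Let $\sigma=\sigma(x)$ be bounded, Lipschitz and nowhere zero, and let $f$ be bounded and satisfy (2.2). Put $Q=\sigma\sigma^\top$, $c_2=2$, and $c_d=1$ for $d\ge3$. The following are equivalent.*

*(i) For every compact uniformly prox-regular set $C$ and every regular $x_0\in C$, (1.1) has a pathwise unique strong solution on $[0,T]$ starting from $x_0$.*

*(ii) For every such $C$ and every $x_0\in\operatorname{int}C$, (1.1) has a weak solution on $[0,T]$ starting from $x_0$.*

*(iii) $\lambda_{\max}(Q(x))\le c_d\,\lambda_{\min}(Q(x))$ for every $x\in\mathbb R^d$.*

Clearly (i) implies (ii).

### 7.1. Proof that (ii) implies (iii)

Suppose that (iii) fails at a point, which we take as the origin. We construct a cusp whose tip is reached. In dimension at least three, its cross-section is an ellipsoid that is deformed cyclically. Each cycle preserves the volume but drives anisotropic noise toward the tip. Test functions with a transverse quadratic correction, like the one below, are used for unbounded domains in [MMW].

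**Step 1: coordinates.** Choose orthonormal coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$. Let $q$ and $Q_\perp$ be the diagonal blocks of $Q(0)$.

If $d=2$, we can arrange that $q>2Q_\perp>0$. Take the $x$-axis along the top eigenvector, and rotate it slightly if $Q(0)$ is singular.

If $d\ge3$, we can arrange that $q>0$ and that $Q_\perp$ is not scalar. Take the $x$-axis along an eigenvector orthogonal to a top and a bottom eigenvector, and perturb it slightly if necessary. Then diagonalize $Q_\perp$ so that its first two entries satisfy $\alpha_1<\alpha_2$.

**Step 2: the deformation.** For $d=2$, let $S=0$. For $d\ge3$, let $S(t)$ be the matrix
$$\begin{pmatrix}\cos4t+\varepsilon&\sin4t\\ \sin4t&-\cos4t-\varepsilon\end{pmatrix},$$
padded with zeros to size $d-1$. Let $P'=SP$ with $P(0)=I$. We claim that $P$ and $P^{-1}$ are bounded on $\mathbb R$ for small $\varepsilon>0$.

For $\varepsilon=0$, the $2\times2$ block of $P(t)$ is the rotation by $2t$ multiplied by $\exp\big(t\big(\begin{smallmatrix}1&2\\-2&-1\end{smallmatrix}\big)\big)$. Its monodromy over the period $\pi/2$ has trace $-2\cos(\sqrt3\pi/2)\in(-2,2)$. For small $\varepsilon$ the trace stays in $(-2,2)$, and the determinant is $1$. All integer powers of the monodromy are then bounded, which proves the claim. Fix such an $\varepsilon$.

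For $n\ge1$ put $M(x)=x^2P(n\log x)$. Then $M'=HM$ with the *symmetric* matrix
$$H(x)=\frac{2I+nS(n\log x)}x.$$
Write $x\operatorname{tr}(Q_\perp H(x))/q=\Gamma(\log x)$. The function $\Gamma$ is periodic. Its mean is
$$\gamma=\frac{2Q_\perp}q\quad(d=2),\qquad\gamma=\frac{2\operatorname{tr}Q_\perp-n\varepsilon(\alpha_2-\alpha_1)}q\quad(d\ge3).$$
Fix $n$ such that $\gamma<1$.

**Step 3: the set.** Let $G(x,y)=|M(x)^{-1}y|^2$ and
$$C=\{0\}\cup\{(x,y):0<x\le1,\ G(x,y)\le1\}.$$
This set is compact, and $|y|\lesssim x^2$ on it.

The section at $x$ has support function $h_e(x)=|M(x)^\top e|$. For unit $e$ we have $h_e(0)=h_e'(0)=0$ and $|h_e''|\le L$, uniformly in $e$. Every normal at a point with first coordinate $x$ has the form $\lambda(-h_e'(x),e)+(\mu,0)$. Here $\lambda\ge0$, and $\langle e,y\rangle=h_e(x)$ if $\lambda>0$. Moreover $\mu=0$, except that $\mu\le0$ is allowed at $x=0$ and $\mu\ge0$ at $x=1$. Taylor's formula for $h_e$ gives (2.1) with $1/\rho=\max\{1,L\}$.

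The cone $N(C;0)$ contains $\{0\}\times\mathbb R^{d-1}$, and $Q_\perp\ne0$. By Proposition 6.5, no solution visits $0$ before $T$.

**Step 4: a test function.** Fix $\kappa\in(\max\{\gamma,0\},1)$, and define $u$ by
$$u(0)=0,\qquad u'(x)=x^{-\kappa}\exp\Big(-\int_0^{\log x}(\Gamma-\gamma)\Big).$$
Then $u'$ is comparable to $x^{-\kappa}$, and $(u'H)^{(i)}=O(x^{-\kappa-1-i})$ for $i=0,1,2$. Put
$$F(x,y)=u(x)+\tfrac12u'(x)\langle H(x)y,y\rangle+|y|^2.$$
Near the tip, $F$ is comparable to $x^{1-\kappa}$. Since $Q=Q(0)+O(x)$ on $C$,
$$\operatorname{tr}(QD^2F)+2\langle f,\nabla F\rangle=qu''+u'\operatorname{tr}(Q_\perp H)+O(x^{-\kappa})=-q(\kappa-\gamma)\frac{u'}x+O(x^{-\kappa}).$$

On $\{G=1\}$, the outward normal is $\nabla G$. The function $G$ is constant along the curves $y=M(x)y_0$, so $(1,Hy)$ is orthogonal to $\nabla G$. In particular $\partial_xG=O(1/x)$. By the symmetry of $H$,
$$\nabla F=u'\,(1,Hy)+\big(O(x^{2-\kappa}),\,2y\big),\qquad\text{so}\qquad\langle\nabla F,\nabla G\rangle=4+O(x^{1-\kappa}).$$
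Hence there is $x_1\in(0,1)$ such that, for $0<x\le x_1$, the generator applied to $F$ is at most $-1$ and the reaction does not increase $F$.

Suppose that $X$ is a solution starting from the interior point $(x_0,0)$, with $0<x_0<x_1$. Let $\tau$ be the time at which its first coordinate reaches $x_1$. Since $X$ avoids $0$, the process $F(X_{t\wedge\tau})+t\wedge\tau$ is a nonnegative local supermartingale on $[0,T/2]$. Taking expectations at $T/2$ gives
$$\min\{T/2,\ c\,x_1^{1-\kappa}\}\le u(x_0)$$
for a constant $c>0$. This is false for small $x_0$, so (ii) fails. ∎

### 7.2. Proof that (iii) implies (i)

If $d\ge3$, then $Q=aI$, where $a$ is Lipschitz and bounded below near $C$. After truncating $a$ from below away from $C$, Theorem 6.2 applies with $A=[0,T]\times C$ and $b=0$.

Let $d=2$, and regard $\Sigma$ as a subset of $C$. We show that $\mathbb P(\mathcal E)=0$ in Proposition 6.1.

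A singular point has a square neighbourhood in which $C$ has the second form of Theorem 2.2. Put $w=g_+-g_-$. Points with $w(x)>0$ are regular, because $C$ is locally the plane or a Lipschitz hypograph there. Points with $w(x)=0$ are singular, by semiconcavity. So the regular points of the square form *channels*, one over each component of $\{w>0\}$.

A channel with both ends inside the square is an entire component of $C\setminus\Sigma$. Since $w(0)=0$, there are at most two other channels. Let $D$ be the component of $C\setminus\Sigma$ containing the starting point. Then $\operatorname{cl}D$ has at most two singular points in each square. By compactness, $\Sigma\cap\operatorname{cl}D$ is finite.

On $\mathcal E$, the cluster set of $X$ at $\zeta$ is connected, and by (6.2) it lies in this finite set. So $X$ converges to a singular point. From some rational time on, it stays in one of finitely many channels. In coordinates centred at the limit, this channel has the form
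$$\mathcal C=\{0<x<x_*,\ g_-(x)\le y\le g_+(x)\},\qquad w>0\text{ on }(0,x_*),$$
where $x_*$ may be taken as small as we wish. The following lemma is proved in the appendix.

**Lemma 7.2.** *For small $x_*$ there are a smooth function $\Psi:\mathcal C\to(0,s_0)$, tending to $0$ as $x\to0$, and a locally bounded step function $\beta$ on $(0,s_0]$, such that:*

*(a) $\langle\nabla\Psi,v\rangle\le0$ for every normal $v$ to $C$ at a point of $\mathcal C$;*

*(b) $\operatorname{tr}(QD^2\Psi)+2\langle f,\nabla\Psi\rangle\ge\beta(\Psi)\langle Q\nabla\Psi,\nabla\Psi\rangle$ on $\mathcal C$;*

*(c) the function $u(s)=\int_s^{s_0}\exp\big(\int_{s'}^{s_0}\beta\big)\,ds'$ tends to $\infty$ as $s\downarrow0$.*

We have $u'<0$ and $u''=-\beta u'$ off a discrete set. By the Itô–Tanaka formula, $u(\Psi(X))$ is a nonnegative local supermartingale from any rational time at which $X\in\mathcal C$ until $X$ leaves $\mathcal C$ or $\zeta$ is reached. It is therefore a.s. bounded on that interval. By (c), $X$ cannot converge to the tip. Hence $\mathbb P(\mathcal E)=0$. ∎

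**Remark 7.3.** Theorem 7.1 concerns fixed compact sets and time-independent, nowhere vanishing $\sigma$. For moving sets, (H6) is sufficient, but we do not claim that it is necessary. We have not considered coefficients that are merely continuous, for which [GKV, Theorem 6.4] gives weak solutions under (H4).

## Appendix A. Proof of Lemma 7.2

Derivatives of $g_\pm$ are right derivatives. Semiconcavity gives
$$w(x)\le Lx^2,\qquad w'(x)\le2Lx,\qquad 0\le w(x+s)\le w(x)+w'(x)s+Ls^2.$$
Taking $s=-w'(x)/(2L)$ yields $w'^2\le4Lw$ for small $x$. The functions $g_\pm'$ have bounded variation and tend to $0$ at the tip.

**Step 1: a mesh.** As in [CK], we cut the channel into cells whose length equals their width. Start from a small $x_0>0$, and put $w_k=w(x_k)$ and $x_{k+1}=x_k-w_k$. Then $x_k\downarrow0$ and $\sum w_k=x_0$. *Cell $k$* is the part of the channel over $[x_{k+1},x_k]$.

Let $\mathsf v_k$ be the mass of this closed interval under the measure $|g_+''|+|g_-''|$. Put
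$$p_k=g_-'(x_k),\qquad\delta_k=w'(x_k),\qquad e_k=\sum_j2^{-|j-k|}(w_j+\mathsf v_j).$$
Then $\sum e_k<\infty$, $\frac12\le e_{k+1}/e_k\le2$, and
$$\delta_k^2\lesssim w_k\le e_k,\qquad|p_{k+1}-p_k|+|\delta_{k+1}-\delta_k|\lesssim e_k,\qquad\frac{w_{k+1}}{w_k}=1-\delta_k+O(e_k). \tag{A.1}$$
The estimates below hold for large $k$, and $x_*$ is chosen accordingly.

**Step 2: local polynomials.** Put
$$z_k=(x_k,g_-(x_k)),\qquad t_k=(1,p_k),\qquad n_k=(-p_k,1),$$
$$s_k=\sum_{j\ge k}(1+p_j^2)w_j,\qquad\mu_k=\frac{\delta_k}{(1+p_k^2)w_k}.$$
Define
$$\nu_k(z)=\langle n_k,z-z_k\rangle,\qquad\Psi_k(z)=s_k+\langle t_k,z-z_k\rangle+\tfrac12\mu_k\nu_k(z)^2.$$

On the lower side of cell $k$, we have $\nu_k=O(e_kw_k)$. The inward normals there are multiples of $(-p,1)$ with $p=p_k+O(e_k)$.

On the upper side, we have $\nu_k=w_k(1+O(|\delta_k|+e_k))$. The outward normals there are multiples of $(-p,1)$ with $p=p_k+\delta_k+O(e_k)$.

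Since $\nabla\Psi_k=t_k+\mu_k\nu_kn_k$ and $\delta_k^2\lesssim e_k$, on both sides
$$\langle\nabla\Psi_k,v\rangle=O(e_k)\quad\text{for unit normals }v. \tag{A.2}$$

By (A.1), $\mu_k-\mu_{k+1}=O(e_k/w_k)$. On the ball of radius $3w_k$ about $z_k$, we have $\nu_k-\nu_{k+1}=O(e_kw_k)$. By the choice of $s_k$, the affine parts of $\Psi_k$ and $\Psi_{k+1}$ also differ by $O(e_kw_k)$ on this ball. Thus the quadratic polynomial $\Psi_k-\Psi_{k+1}$ is $O(e_kw_k)$ there, and its derivatives of order $i$ are $O(e_kw_k^{1-i})$.

**Step 3: gluing.** Take a smooth partition of unity $\chi_k(x)$, with $\chi_k$ supported in $[x_{k+1},x_{k-1}]$ and $\chi_k^{(i)}=O(w_k^{-i})$. Put
$$\Psi=\sum_k\chi_k\Psi_k+M\sum_k\chi_k\,e_k\frac{\nu_k(w_k-\nu_k)}{w_k}.$$
By Step 2, the first sum satisfies (A.2) on cell $k$.

On both sides of that cell, the function $\nu_j(w_j-\nu_j)/w_j$, for $j=k,k+1$, is $o(w_k)$ and has inward normal derivative $1+o(1)$. So the second sum has inward normal derivative at least $e_k/4$. A large fixed $M$ therefore gives (a). Moreover,
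$$D^i(\Psi-\Psi_k)=O(e_kw_k^{1-i})\quad\text{on cell }k,\qquad i=0,1,2. \tag{A.3}$$
In particular $\Psi=s_k+x-x_k+o(w_k)\in(s_{k+2},s_{k-1})$ on cell $k$. Hence $\Psi>0$, and $\Psi\to0$ at the tip.

**Step 4: the drift.** Put
$$\gamma_k=\frac{\langle Q(z_k)n_k,n_k\rangle}{\langle Q(z_k)t_k,t_k\rangle}.$$
Condition (iii) gives $\gamma_k\in[\frac12,2]$. This is the only place where the constant $2$ enters. By (A.1) and (A.3), on cell $k$,
$$\frac{\operatorname{tr}(QD^2\Psi)+2\langle f,\nabla\Psi\rangle}{\langle Q\nabla\Psi,\nabla\Psi\rangle}=\gamma_k\mu_k+O(e_k/w_k).$$
Also $\gamma_k\mu_k-\gamma_{k+1}\mu_{k+1}=O(e_k/w_k)$. So (b) holds with
$$\beta=\gamma_j\mu_j-c\,e_j/w_j\quad\text{on }(s_{j+1},s_j],$$
for a large constant $c$. For $s\in(s_{k+1},s_k]$ we then have
$$\int_s^{s_0}\beta=\sum_{j<k}\gamma_j\delta_j+O(1). \tag{A.4}$$

**Step 5: divergence.** The functions $g_+'-Lx$ and $-g_-'-Lx$ are nonincreasing. Hence
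$$|p_j-p_k|\le L|x_j-x_k|+|\delta_j|+|\delta_k|.$$
Consequently $|\gamma_j-\gamma_k|\le c(|x_j-x_k|+|\delta_j|+|\delta_k|)$. Define
$$\tilde\gamma_k=\inf_j\big(\gamma_j+c|\delta_j|+c|x_j-x_k|\big).$$
Then
$$\tilde\gamma_k\ge\tfrac12,\qquad|\tilde\gamma_k-\gamma_k|\le c|\delta_k|,\qquad|\tilde\gamma_{k+1}-\tilde\gamma_k|\le cw_k.$$

Let $\phi_k=-\log w_k>0$ and $F_k=\sum_{j<k}w_j\phi_j$. By (A.1), $\delta_j=\phi_{j+1}-\phi_j+O(e_j)$ and $\sum\delta_j^2<\infty$. Summation by parts gives, for some $c'>0$,
$$\sum_{j<k}\gamma_j\delta_j=\sum_{j<k}\tilde\gamma_j(\phi_{j+1}-\phi_j)+O(1)\ge\tfrac12\phi_k-c'F_k-O(1).$$
By (A.4), assertion (c) follows once we show that
$$\sum_kw_k\exp\big(\tfrac12\phi_k-c'F_k\big)=\infty. \tag{A.5}$$

Suppose that this series converges. If $\phi_k\ge4c'F_k$, its $k$-th term is at least $w_k\phi_k/4$. For all other $k$, we have $w_k\phi_k\le4c'w_kF_k$. Hence
$$F_{k+1}\le(1+4c'w_k)F_k+\epsilon_k$$
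with $\sum\epsilon_k<\infty$. Since $\sum w_k<\infty$, the sequence $(F_k)$ is bounded. Convergence of the series then gives $\sum\sqrt{w_k}<\infty$. However, $w_k\le Lx_k^2$ and $x_k\downarrow0$, so
$$\sum_k\sqrt{w_k}\ge\frac1{\sqrt L}\sum_k\frac{x_k-x_{k+1}}{x_k}=\infty.$$
This contradiction proves (A.5) and the lemma. ∎
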